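\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\meet}{\sqcap}
\newcommand{\B}{\mathcal B}
\newcommand{\eq}{^{\mathrm{eq}}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{Semi-equational expansions of meet-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every coloured meet-tree, and more generally every structure of finite width, has an expansion in which each formula is a Boolean combination of formulas whose instances form a chain. This answers a question of Chernikov and Starchenko. We also answer three questions of Chernikov and Mennen: a pure meet-tree need not be semi-equational, a $1$-semi-equational theory need not be rosy, and semi-equationality need not pass from $T$ to $T\eq$.
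\end{abstract}

Walk around a finite rooted tree twice, once in each direction, and list the nodes as they are first met. A node lies below another precisely when it comes first in both lists. This paper is about how much of that observation survives when the tree is infinite and ``lies below'' is replaced by an arbitrary first-order formula.

The setting is that of \emph{$1$-semi-equational} theories, proposed by Chernikov and Mennen~\cite{cm} as an analogue of one-basedness for $\mathsf{NIP}$ theories. Relations definable in such a theory have the strong Erd\H os--Hajnal property~\cite{cs} and satisfy almost linear Zarankiewicz bounds~\cite{gou}; see also~\cite{bcstt,tong}. Coloured linear orders are $1$-semi-equational. Infinitely branching dense meet-trees are not, even after naming constants, although they have the weaker property of being \emph{semi-equational}~\cite[Theorems~3.12 and~3.13, Corollary~3.14]{cm}. Whether all trees are semi-equational was left open in~\cite{cm}, and Chernikov and Starchenko asked whether every meet-tree has a $1$-semi-equational expansion~\cite[Problem~6.4]{cs}.

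The closest results come from the combinatorics of finite posets. Those whose cover graphs have bounded tree-width~\cite{fmm}, and those of bounded clique-width~\cite{jmpw}, have bounded \emph{Boolean dimension}: their order is a Boolean combination of boundedly many linear orders. To obtain an expansion, two more things are needed. Relations between tuples have to be treated and, more importantly, the linear orders we add define new relations, which have to be decomposed in their turn. We therefore work with a class of relations closed under first-order definitions, those of \emph{finite width} (Definition~\ref{def:width}), and find the linear orders inside this class.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:orders} the construction of the linear orders, in each of which every subtree occupies at most two intervals. In Section~\ref{sec:exp} we pass to tuples and to infinite structures. Call a formula $\phi(x;y)$ \emph{basic} iff its instances are linearly ordered by inclusion.

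\begin{alphthm}[Theorem~\ref{thm:main}]\label{thmA}
Every structure of finite width has an expansion, again of finite width, in which every formula $\phi(x;y)$, with $x$ and $y$ arbitrary finite tuples, is a Boolean combination of basic formulas. In particular, every coloured meet-tree has a $(2,1)$-semi-equational expansion.
\end{alphthm}

\noindent This applies also to graphs whose finite induced subgraphs have bounded clique-width (Example~\ref{eg:rankwidth}). It does not extend to all monadically $\mathsf{NIP}$ structures, since it fails for some nowhere dense graphs~\cite[Remark~6.11]{cs}. One consequence is the solution of a problem from~\cite[Section~2]{cm}.

\begin{alphthm}[Corollary~\ref{co:rosy}]
There is a $(2,1)$-semi-equational theory which is not rosy.
\end{alphthm}

\noindent Section~\ref{sec:pure} shows that, without expanding, even the weakest notion considered in~\cite{cm} can fail in a tree.

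\begin{alphthm}[Theorem~\ref{thm:pure}]
There is a complete theory of pure meet-trees which is not weakly semi-equational, and does not become so after naming constants.
\end{alphthm}

\noindent A similar argument, in Example~\ref{eg:eq}, yields a $(2,1)$-semi-equational $T$ such that $T\eq$ is not semi-equational. The question about $T\eq$ was asked in~\cite[Section~2]{cm} for weak semi-equationality as well, and we do not settle that version.

\section{Preliminaries}\label{sec:prelim}

Formulas have no parameters. A natural number $k$ is identified with $\{0,\ldots,k-1\}$, and $[\,\cdot\,]$ denotes the truth value, $0$ or $1$, of a statement.

\subsection{Semi-equations}

Following~\cite{bcstt}, call a relation $S\subseteq U\times U'$ \emph{basic} iff the sets $\{a\mid S(a,b)\}$, for $b\in U'$, are linearly ordered by inclusion.

\begin{rem}\label{rem:basic}
A relation $S$ is basic iff there are no $a,a',b,b'$ such that $S(a,b)$ and $S(a',b')$ hold while $S(a,b')$ and $S(a',b)$ fail. So being basic is a first-order property which can be checked on finite sets. It is preserved by exchanging the two sides, and by passing to $S(g(x),h(y))$ for any functions $g,h$. Linear orders are basic, and so are relations which depend on one side only.
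\end{rem}

\begin{defin}[\cite{cm}]\label{def:semieq}
Let $T$ be complete, and work in a monster model $\mathfrak U$. A formula $\phi(x;y)$, with $x,y$ finite tuples, is
\begin{enumerate}
\item a \emph{$(k,1)$-semi-equation} iff among any $k$ instances $\phi(\mathfrak U;b)$ with a common point there are two which are comparable under inclusion, and a \emph{$1$-semi-equation} iff this holds for some $k$;
\item a \emph{semi-equation} iff there is no $(a_i,b_i)_{i<\omega}$ such that $\phi(a_i;b_j)$ holds exactly when $i\ne j$;
\item a \emph{weak semi-equation} iff there are no $b$ and indiscernible $(a_i)_{i\in\mathbb Z}$ such that $(a_i)_{i\ne0}$ is indiscernible over $b$ and $\phi(a_i;b)$ holds exactly when $i\ne 0$.
\end{enumerate}
The theory $T$ is \emph{semi-equational} iff every $\phi(x;y)$ is equivalent to a Boolean combination of semi-equations $\psi_i(x;y)$, and similarly for the other notions.
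\end{defin}

Basic formulas are $(2,1)$-semi-equations, and each notion in the list implies the next~\cite[Section~2]{cm}.

\subsection{Trees and width}

A \emph{tree} is a poset in which the elements below any given one form a chain. It is a \emph{meet-tree} iff any two elements $a,b$ have an infimum $a\meet b$, and \emph{coloured} means ``expanded by any number of unary predicates''. If $M$ is a tree we write $M_a$ for $\{b\in M\mid b\ge a\}$. In a finite meet-tree the least element is the \emph{root}, the maximal ones are the \emph{leaves}, the nodes which are not leaves are \emph{inner}, and the immediate successors of a node are its \emph{children}.

The next notion is a variant of Blumensath's partition width~\cite{blumensath}. Its elementary properties are familiar in that context, and we prove the ones we need.

\begin{defin}\label{def:width}
Let $\B$ be a family of subsets of a set $M$, and let $R\subseteq M^J$, with $J$ finite.
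\begin{enumerate}
\item For $B\in\B$, $I\subseteq J$ and $a\in B^I$, the \emph{row} of $a$ at $B$ is $\{b\in(M\setminus B)^{J\setminus I}\mid ab\in R\}$. We say that $R$ has \emph{width at most $k$} with respect to $\B$ iff for each $B$ and $I$ there are at most $k$ rows.
\item The family $\B$ is \emph{laminar} iff any two of its members are disjoint or comparable. It is \emph{binary} iff, for any three distinct points, some member contains exactly two of them.
\item A structure has \emph{finite width} iff there is a binary laminar family on its domain with respect to which each of its relations, and the graph of each of its functions, has finite width.
\end{enumerate}
\end{defin}

\begin{rem}\label{rem:finchar}
A relation $R$ has width at most $k$ iff, for every finite $A\subseteq M$, the relation $R\cap A^J$ has width at most $k$ with respect to $\{B\cap A\mid B\in\B\}$. Indeed, rows of the restriction are restrictions of rows, and finitely many points suffice to tell $k+1$ rows apart.
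\end{rem}

\begin{lemma}\label{lemma:closure}
If a relation is defined by a formula $\phi$ from relations of width at most $k$, then its width is bounded by a number depending only on $\phi$ and $k$.
\end{lemma}
\begin{proof}
Equality, like every unary relation, has width at most $2$. Width does not increase under negation, nor under permuting, identifying or adding variables. The width of a conjunction is at most the product of the widths. Finally, let $R(x,z)$ have width at most $k$, with $z$ a single variable. The row of $a$ at $B$ for $\exists z\,R(x,z)$ is determined by the row of $a$ for $R$, which accounts for witnesses outside $B$, together with the set of rows of $ac$ for $c\in B$, which accounts for those inside. This gives width at most $k2^k$.
\end{proof}

\begin{lemma}\label{lemma:treewidth}
Every coloured tree, and every coloured meet-tree, has finite width.
\end{lemma}
\begin{proof}
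The sets $M_a$ form a laminar family. Extend it to a maximal laminar family $\B$, which necessarily contains all singletons.

Suppose that no member of $\B$ contains exactly two of the distinct points $a,b,c$. Let $D$ be the union of the members containing exactly one of $a,b$, so that $a,b\in D$ and $c\notin D$. Let $W\in\B$ meet $D$ without being included in it. Then $W$ includes one of the sets forming $D$, so it contains $a$ or $b$, and hence both. It follows that $W$ includes every set forming $D$. Thus $\B\cup\{D\}$ is laminar, so $D\in\B$, a contradiction. Hence $\B$ is binary.

Now let $a\in B\in\B$ and $b\notin B$. If $b\le a$, then $M_b$ meets $B$ and is not included in it, so $b$ is below all of $B$. If $a\le b$, then for the same reason $B\subseteq M_a$, so $a=\min B$. Therefore $\le$ has width at most $2$. So do the colours, and $\meet$ is definable from $\le$.
\end{proof}

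\section{Admissible orders}\label{sec:orders}

In this section $V$ is a finite meet-tree with more than one node, $\Lambda$ is its set of leaves, and $\Lambda_v=\Lambda\cap V_v$.

\begin{defin}
A linear order on $\Lambda$ is \emph{admissible} iff each $\Lambda_v$ is a union of at most two intervals.
\end{defin}

For instance, ordering the children of every inner node induces a \emph{lexicographic} order on $\Lambda$, in which each $\Lambda_v$ is an interval. The two devices in the next lemma are standard in the study of Boolean dimension; see~\cite{fmm}.

\begin{lemma}\label{lemma:detect}\leavevmode
\begin{enumerate}
\item For every set $P$ of inner nodes there are two admissible orders which disagree on distinct leaves $z,y$ iff $z\meet y\in P$.
\item For every $Y\subseteq\Lambda$ there are admissible orders $<_1,<_2,<_3$ such that, for distinct leaves $z,y$, we have $z\in Y$ iff either $z<_1y<_2z$, or $<_1$ and $<_3$ disagree on $z,y$.
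\end{enumerate}
\end{lemma}
\begin{proof}
Fix a lexicographic order. For the first part, compare it with the one obtained by reversing the children of each node in $P$. For the second, order each of $Y$ and $\Lambda\setminus Y$ lexicographically. Let $<_1$ put $Y$ first, let $<_2$ put $Y$ last, and let $<_3$ put $Y$ first and reverse it. In each of these, $\Lambda_v\cap Y$ and $\Lambda_v\setminus Y$ are intervals.
\end{proof}

Let $S$ be a set of inner nodes containing the root. It cuts $V$ into the finite meet-trees
\[
V^\rho=\{v\ge\rho\mid\text{there is no $s\in S$ with }\rho<s<v\}\qquad(\rho\in S)
\]
and each inner node of $V$ is an inner node of exactly one of them. For $z\in\Lambda_\rho$, let $z^\rho$ be the leaf of $V^\rho$ with $z^\rho\le z$. If $z\meet y$ is an inner node of $V^\rho$, then $z^\rho\meet y^\rho=z\meet y$.

\begin{lemma}\label{lemma:glue}
Choose an admissible order on the leaves of each $V^\rho$. Compare distinct $z,y\in\Lambda$ by comparing $z^\rho$ and $y^\rho$, where $z\meet y$ is an inner node of $V^\rho$. This defines an admissible order on $\Lambda$.
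\end{lemma}
\begin{proof}
For $\rho\in S$, the relation induced on $\Lambda_\rho$ is the ordered sum of the $\Lambda_w$, as $w$ ranges over the leaves of $V^\rho$. By induction from the top it is a linear order, and each $\Lambda_\rho$ is an interval of $\Lambda$. If $v$ is an inner node of $V^\rho$, then $\Lambda_v$ is the preimage of a union of two intervals under the monotone map $z\mapsto z^\rho$ defined on $\Lambda_\rho$.
\end{proof}

Lemma~\ref{lemma:detect} lets us read a colour of $z\meet y$. We need to do the same for a colour which depends also on $z$, possibly through what happens arbitrarily far above $z\meet y$. Suppose that $Z\subseteq\Lambda$, and that $F(u,z)\in\{0,1\}$ is defined whenever $u<z\in Z$. If $v<z\in Z$, the \emph{trace} of $z$ at $v$ is the function $u\mapsto F(u,z)$ on $\{u\mid u\le v\}$.

\begin{pr}\label{pr:key}
For every $k\ge1$ there are $N_k$ and $f_k\colon\{0,1\}^{N_k}\to\{0,1\}$ with the following property. If $V,Z,F$ are as above and there are at most $k$ traces at each inner node, then there are admissible orders $(<_j)_{j<N_k}$ such that, for all $z\in Z$ and $y\in\Lambda\setminus\{z\}$,
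\[
F(z\meet y,z)=f_k\bigl(([z<_jy])_{j<N_k}\bigr)
\]
\end{pr}

The way we cut the tree is in the spirit of Colcombet's deterministic factorisations~\cite{colcombet}, on which~\cite{jmpw} is based, but we will not need his theorem.

\begin{proof}
We argue by induction on $k$. If $k=1$ then $F(u,z)$ does not depend on $z$, and the first part of Lemma~\ref{lemma:detect} applies.

Let $k>1$. We \emph{mark} some inner nodes, working upwards. The root is marked. Another inner node $v$, whose greatest marked predecessor is $\rho$, is marked iff all points of $Z\cap\Lambda_v$ have the same trace at $\rho$. For inner $v$, let $\rho(v)$ be the greatest marked node $\le v$, and let the \emph{parity} of $v$ be that of the number of marked nodes $\le v$.

Fix a parity $\varepsilon$, and cut $V$ along the set consisting of the root and the marked nodes of parity $\varepsilon$. Let $\rho$ be marked of parity $\varepsilon$, and put $P=\{v\text{ inner}\mid\rho(v)=\rho\}$, a downward closed set of inner nodes of $V^\rho$.

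\begin{claim}
If $w$ is a leaf of $V^\rho$, then all points of $Z\cap\Lambda_w$ have the same trace at each $v\in P$ below $w$.
\end{claim}
\begin{proof}[Proof of Claim]
This is trivial if $w\in\Lambda$. Otherwise $w$ is marked and has parity $\varepsilon$, so its greatest marked predecessor $\rho'$ lies strictly above $\rho$, and therefore above $v$. Since $w$ is marked, the points of $Z\cap\Lambda_w$ have the same trace at $\rho'$.
\end{proof}

Number the traces at $\rho$ by integers $i<k$. Let $Z_i^\rho$ be the set of all $z^\rho$ such that $z\in Z\cap\Lambda_\rho$ has the $i$-th trace at $\rho$. For $z\in Z\cap\Lambda_\rho$ and $\rho\le u<z^\rho$, put
\[
F^\rho(u,z^\rho)=\begin{cases}F(u,z)&\text{if }u\in P\\0&\text{otherwise}\end{cases}
\]
By the Claim, $F^\rho$ is well-defined and the sets $Z_i^\rho$ are pairwise disjoint.

We check that $V^\rho,Z_i^\rho,F^\rho$ has at most $k-1$ traces at each inner node $v$. If $v=\rho$ there is at most one. If $v\in P\setminus\{\rho\}$ then $v$ is not marked, so one of the at most $k$ traces of $F$ at $v$ does not extend the $i$-th trace at $\rho$, and the traces we are counting are restrictions of the others. If $v\notin P$, a trace at $v$ is determined by the trace at the greatest node of $P$ below $v$.

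For each $i<k$, the inductive hypothesis gives $N_{k-1}$ admissible orders on the leaves of $V^\rho$, and the second part of Lemma~\ref{lemma:detect} gives three more which detect $Z_i^\rho$. If the root does not have parity $\varepsilon$, use copies of a lexicographic order on the piece containing it. Gluing corresponding orders by Lemma~\ref{lemma:glue}, we obtain $k(N_{k-1}+3)$ admissible orders on $\Lambda$. Do this for both parities, and add two orders which detect the parity of the meet. The total is $N_k=2k(N_{k-1}+3)+2$.

Suppose now that we are told how $z\in Z$ and $y\ne z$ compare in all these orders. We first read off the parity $\varepsilon$ of $m=z\meet y$. In the orders built for $\varepsilon$, the points $z,y$ compare as $z^\rho,y^\rho$ do, where $\rho=\rho(m)$. So we can read off the $i$ such that $z^\rho\in Z_i^\rho$. Applying $f_{k-1}$ to the $N_{k-1}$ orders with this index gives $F^\rho(m,z^\rho)=F(m,z)$. This procedure depends only on $k$, and defines $f_k$.
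\end{proof}

\section{Semi-equationality: expansions}\label{sec:exp}

Until the end of the proof of Proposition~\ref{pr:finite}, $V$ is a finite meet-tree, and the width of a relation on $V$ is computed with respect to the sets $V_v$. As in Lemma~\ref{lemma:treewidth}, the order of $V$ has width at most $2$. \emph{Bounded} means ``bounded in terms of the widths and arities of the given relations'', and so independently of $V$.

A relation $S(x;y)$ on $V$ is \emph{decomposable} iff it is a Boolean combination of boundedly many basic relations of bounded width. Relations of bounded width which depend on one side only are decomposable. By Remark~\ref{rem:basic} and Lemma~\ref{lemma:closure}, decomposability is preserved by Boolean combinations of bounded size, by exchanging the sides, and by substituting, within each side, functions whose graphs have bounded width.

\begin{lemma}\label{lemma:above}
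If $\theta\subseteq V^2$ has width at most $k$, then $\theta(x\meet y,x)$ is decomposable as a relation in $(x;y)$.
\end{lemma}
\begin{proof}
Attach a new leaf $v^*$ as a child of each $v\in V$, and put $F(u,v^*)=[\theta(u,v)]$ for $u\le v$. The trace of $v^*$ at $w$ is determined by $[\theta(w,v)]$ and the row of $v$ at $V_w$, so there are at most $2k$ traces at $w$. For $x\ne y$ we have $x^*\meet y^*=x\meet y$. Identifying $v^*$ with $v$, Proposition~\ref{pr:key} expresses $\theta(x\meet y,x)$, for $x\ne y$, in terms of $N_{2k}$ linear orders on $V$. In each of them every $V_w$ is a union of two intervals, so they have width at most $2$. Finally, $x=y$ is a Boolean combination of one such order and its reverse, and $\theta(x,x)$ depends on one side only.
\end{proof}

\begin{rem}\label{rem:special}
Special cases are $P(x\meet y)$, for any $P\subseteq V$, and $x\le y$, which says that $x\meet y=x$. Hence $x\le y\land\theta(x,y)$ is decomposable too, being equivalent to $x\le y\land\theta(x\meet y,y)$.
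\end{rem}

The next proof uses a familiar device from automata theory: when runs merge, they keep the smallest of their numbers.

\begin{lemma}\label{lemma:below}
If $\theta\subseteq V^2$ has width at most $k$, then $u\le x\meet y\land\theta(u,x\meet y)$ is decomposable as a relation in $(u,x;y)$.
\end{lemma}
\begin{proof}
For $u,u'\le m$, write $u\sim_mu'$ iff $\theta(u,v)\leftrightarrow\theta(u',v)$ for all $v\ge m$. The nodes $u<m$ lie outside $V_m$, so $\sim_m$ has at most $K=2^k+1$ classes. If $m\le m'$, then $u\sim_mu'$ implies $u\sim_{m'}u'$.

Working upwards, we give the classes of $\sim_m$ distinct numbers below $K$, and write $\nu(u,m)$ for the number of the class of $u$. The only class at the root gets $0$. Let $m$ be a child of $m^-$. A class of $\sim_m$ which contains some $u\le m^-$ gets the least of the numbers $\nu(u,m^-)$ of such elements. Distinct classes get distinct numbers, because each class of $\sim_{m^-}$ lies in a single class of $\sim_m$. If $\{m\}$ is a class, it gets an unused number. By construction, $\nu(u,m)$ does not increase as $m$ goes up.

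Let $D_i(u,m)$ say that $u\le m$ and $\nu(u,m)\le i$. This relation is upward closed in $m$. It has width at most $2^K$, for the following reason. It fails if $u\in V_w$ and $m\notin V_w$. If $m\in V_w$ and $u\notin V_w$, it fails unless $u<w$, and in that case it depends on $u$ only through $\nu(u,w)$.

Let $P_i$ be the set of $m$ such that $\theta(u,m)$ holds for some, equivalently all, $u$ in a class numbered $i$ at $m$. Then $u\le m\land\theta(u,m)$ is a Boolean combination of the $D_i(u,m)$ and the $P_i(m)$. By Remark~\ref{rem:special}, it remains to treat $D_i(u,x\meet y)$. Let $g_i(u,x)$ be the least $w\le x$ such that $D_i(u,w)$, or $x$ if there is none. Its graph has bounded width by Lemma~\ref{lemma:closure}, and
\[
D_i(u,x\meet y)\iff D_i(u,x)\land g_i(u,x)\le y
\]
The right hand side is decomposable, again by Remark~\ref{rem:special}.
\end{proof}

We now let $x,y$ be tuples. By a \emph{term} we mean the meet of two of their variables, possibly equal. A term is \emph{pure} iff its variables are on the same side, and \emph{mixed} otherwise. The reduction of formulas in a tree to relations between meets goes back at least to~\cite{simon}; here we have to keep track of the two sides.

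\begin{lemma}\label{lemma:terms}
If $s,t$ are terms and $\theta\subseteq V^2$ has width at most $k$, then $s\le t\land\theta(s,t)$ is decomposable as a relation in $(x;y)$.
\end{lemma}
\begin{proof}
Suppose first that $s$ is pure. If $t$ is pure and on the same side, there is nothing to prove. If $t$ is pure and on the other side, use Remark~\ref{rem:special}. If $t$ is mixed, use Lemma~\ref{lemma:below}. In particular, $r<t$ and $r=t$ are decomposable whenever $r$ is pure.

Now let $s=x_i\meet y_j$. We have $s\le x_\ell$ iff $x_i\meet x_\ell<s$ fails, and symmetrically for $y_\ell$. Hence all comparisons between terms are decomposable, and we may split into cases according to them. Assume $s\le t$.
\begin{enumerate}
\item If $s$ equals a pure term, we are back in the previous paragraph.
\item If $s=t$, then $\theta(s,t)$ has the form $P(x_i\meet y_j)$, and Remark~\ref{rem:special} applies.
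\item Otherwise $s<t$, and $s$ equals no pure term. Then $x_i$ and $y_j$ lie in the subtrees of two different children of $s$. Every $x_\ell\ge s$ lies in the same one as $x_i$, since $x_i\meet x_\ell\ne s$, and every $y_\ell\ge s$ lies in the same one as $y_j$. As $t>s$, the term $t$ must be pure, say on the side of $x$. Then $s=t\meet y_j$, and Lemma~\ref{lemma:above} applies to $\theta(t\meet y_j,t)$.\qedhere
\end{enumerate}
\end{proof}

\begin{pr}\label{pr:finite}
Suppose that every inner node $v$ of $V$ has exactly two children $v_0,v_1$. Let $R(x;y)$ be a relation on the set $\Lambda$ of leaves, of width at most $k$ with respect to the sets $\Lambda_v$. Then $R$ is the restriction to $\Lambda$ of a decomposable relation.
\end{pr}
\begin{proof}
Let $J$ be the set of variables in $xy$. For each $v\in V$ and $I\subseteq J$, number the corresponding rows at $\Lambda_v$, starting from $0$. Given $c\in\Lambda^J$, let $I_v=\{j\mid c_j\ge v\}$, and define the \emph{state} $\sigma_v(c)$ to be the pair consisting of $I_v$ and the number of the row of $c\restriction I_v$. States belong to the set $\Sigma=\mathcal P(J)\times k$, which has bounded size. If $v$ is a leaf or $I_v=\emptyset$, then $\sigma_v(c)=(I_v,0)$. Write $o=(\emptyset,0)$. The state at the root $\bot$ determines whether $c\in R$.

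The states at $v_0$ and $v_1$ determine the state at $v$. Indeed, the row of $c\restriction I_v$ at $\Lambda_v$ does not change if we replace $c\restriction I_{v_0}$ by a tuple with the same row at $\Lambda_{v_0}$, and then do the same for $v_1$. So there are functions $\delta_v\colon\Sigma^2\to\Sigma$ such that $\sigma_v(c)=\delta_v(\sigma_{v_0}(c),\sigma_{v_1}(c))$ for all $c$. For $u\le v$, define $h_{u,v}\colon\Sigma\to\Sigma$ by
\[
h_{v,v}=\mathrm{id}\qquad h_{v,v_0}=\delta_v(\cdot,o)\qquad h_{v,v_1}=\delta_v(o,\cdot)\qquad h_{u,w}=h_{u,v}\circ h_{v,w}
\]
If $I_u=I_v$, then $\sigma_u(c)=h_{u,v}(\sigma_v(c))$.

Put $H(v,v)=h_{\bot,v}$ and, if $u<u_e\le v$, put $H(u,v)=(\delta_u,e,h_{u_e,v})$. The function $H$ takes boundedly many values, and each of its fibres has bounded width. To see this, note that if $u\le v$ and exactly one of them is in $V_w$, then $u<w\le v$, and $H(u,v)$ depends on $v$ only through $h_{w,v}$. By Lemma~\ref{lemma:terms}, it is enough to prove the following.

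\begin{claim}
Whether $c\in R$ is determined by which pairs of terms satisfy $s(c)\le t(c)$, together with the values $H(s(c),t(c))$ on these pairs.
\end{claim}
\begin{proof}[Proof of Claim]
The set $C=\{c_i\meet c_j\mid i,j\in J\}$ is closed under meets. We compute $\sigma_s(c)$ for $s\in C$, working downwards. If $s$ is a leaf, its state is determined by the set of $j$ with $c_j=s$. Otherwise, for $e=0,1$, let $t^e$ be the meet of the coordinates of $c$ in $V_{s_e}$. These are the two immediate successors of $s$ in $C$, the values $H(s,t^e)$ tell us which is which, and
\[
\sigma_s(c)=\delta_s\bigl(h_{s_0,t^0}(\sigma_{t^0}(c)),\,h_{s_1,t^1}(\sigma_{t^1}(c))\bigr)
\]
Finally, if $s=\min C$, then $\sigma_\bot(c)=h_{\bot,s}(\sigma_s(c))$.
\end{proof}
This completes the proof of the proposition.
\end{proof}

\begin{thm}\label{thm:main}
Let $\B$ be a binary laminar family on a set $M$. Every relation $R(x;y)$ of finite width on $M$ is a Boolean combination of basic relations of finite width.

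Consequently, every structure of finite width, and in particular every coloured meet-tree, has an expansion of finite width in which every formula $\phi(x;y)$ is equivalent to a Boolean combination of basic formulas. The theory of this expansion is $(2,1)$-semi-equational.
\end{thm}
\begin{proof}
Let $R$ have width at most $k$, where $k\ge2$, and let $A\subseteq M$ be finite and nonempty. Order by reverse inclusion the nonempty sets $B\cap A$, for $B\in\B$, together with $A$ and its singletons. This gives a finite meet-tree whose leaves we identify with the points of $A$. Each inner node is partitioned by its children. There are exactly two of these, since no member of $\B$ could contain exactly two out of three points taken from different children. The restriction of $R$ to $A$ has width at most $k$ with respect to this tree.

By Proposition~\ref{pr:finite} and Remark~\ref{rem:finchar}, there is $n$, independent of $A$, such that this restriction equals $f^A(S^A_0,\ldots,S^A_{n-1})$, where $f^A$ is a Boolean function and the $S^A_i$ are basic relations on $A$ of width at most $n$.

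Let $\mathcal U$ be an ultrafilter on the finite subsets of $M$ which contains $\{A\mid A\supseteq A_0\}$ for every finite $A_0$. Let $f$ be the value of $f^A$ for $\mathcal U$-most $A$, and let $S_i$ hold of a tuple iff $S^A_i$ does for $\mathcal U$-most $A$. Then $R=f(S_0,\ldots,S_{n-1})$. On any given finite set, $S_i$ agrees with some $S_i^A$. By Remarks~\ref{rem:basic} and~\ref{rem:finchar}, $S_i$ is basic and has width at most $n$.

Now let $\B$ witness that a structure has finite width, and add a predicate for every relation of finite width with respect to $\B$. By Lemma~\ref{lemma:closure}, every formula of this expansion defines a relation of finite width, and is therefore equivalent to a Boolean combination of basic atomic formulas. Coloured meet-trees are covered by Lemma~\ref{lemma:treewidth}.
\end{proof}

\begin{rem}
If the original language is countable, the expansion may be taken in a countable language: add only the predicates needed to decompose the existing formulas, and repeat $\omega$ times.
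\end{rem}

\begin{eg}\label{eg:rankwidth}
Let $G$ be a graph whose finite induced subgraphs have bounded clique-width or, equivalently~\cite{os}, rank-width at most some $r\ge1$. For each finite $A\subseteq G$, a rank-decomposition gives a binary laminar family $\B_A$ on $A$ for which the edge relation has width at most $2^r$. With $\mathcal U$ as above, the $\mathcal U$-limits of all choices of sets $B_A\in\B_A$ form a binary laminar family on $G$ with the same bound. So Theorem~\ref{thm:main} applies to $G$.
\end{eg}

An \emph{open cone} above a point $g$ of a meet-tree is a set of the form $\{x\mid x\meet a>g\}$, with $a>g$. Distinct open cones above $g$ are disjoint, and we regard them as imaginary elements.

\begin{co}\label{co:rosy}
There is a $(2,1)$-semi-equational theory which is not rosy.
\end{co}
\begin{proof}
Apply Theorem~\ref{thm:main} to a meet-tree with infinitely many open cones above each point, and let $T$ be the resulting theory. In a rosy theory thorn-forking has local character in $T\eq$: there is $\kappa$ such that every type in finitely many variables does not thorn-fork over some subset of its domain of size less than $\kappa$~\cite{eo}. Recall also that $\psi(x,e)$ thorn-forks over every subset of $B$ if $e$ is not algebraic over $B$ and the formulas $\psi(x,e')$, for $e'\equiv_Be$, are pairwise inconsistent.

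Let $\kappa$ be regular. By compactness, choose an increasing sequence $(g_i)_{i\le\kappa}$ such that the open cone $e_i$ above $g_i$ containing $g_{i+1}$ is not algebraic over $B_i=\{g_j\mid j\le i\}\cup\{e_j\mid j<i\}$. The point $g_\kappa$ satisfies the formula $x\in e_i$, which thorn-forks over every subset of $B_i$. Every subset of $\bigcup_{i<\kappa}B_i$ of size less than $\kappa$ is included in some $B_i$, so local character fails.
\end{proof}

\section{Semi-equationality: pure trees}\label{sec:pure}

By Lemma~\ref{lemma:detect}, two linear orders suffice to read the colour of a meet. We now show that, in their absence, this colour is already an obstruction. As in the criterion used for valued fields in~\cite{cm}, adapted there from work of M\"uller and Sklinos, we exhibit two types which no weak semi-equation can tell apart.

Finite meet-trees have disjoint amalgamation. Indeed, every finite extension is obtained by repeatedly inserting a point immediately below an existing one or adding a new leaf, and two such steps can be carried out disjointly. Hence finite meet-trees with a unary predicate $P$ form a uniformly locally finite Fra\"iss\'e class, and the theory of its limit eliminates quantifiers. Let $\mathfrak U$ be a monster model of this theory. Form a pure meet-tree $\mathfrak U^*$ by attaching to each $g\in P$ a new maximal element $g^*$, as an immediate successor, and then forgetting $P$.

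\begin{thm}\label{thm:pure}
Neither the theory of $\mathfrak U^*$ nor any of its expansions by constants is weakly semi-equational.
\end{thm}
\begin{proof}
In $\mathfrak U^*$, the set $\mathfrak U$ consists of the points which are not maximal, and $P$ of the immediate predecessors of maximal points. Conversely, $\mathfrak U^*$ is interpretable in $\mathfrak U$, hence as saturated as $\mathfrak U$ is, and every automorphism of $\mathfrak U$ extends to it. As $g^*$ and $g$ are interdefinable, we may assume that the constants name a small, possibly empty, set $C\subseteq\mathfrak U$.

Fix $g_0\in\mathfrak U$, and an open cone $O$ of $\mathfrak U$ above $g_0$ which is disjoint from $C$. It is closed under meets, and $a\meet c=g_0\meet c$ for all $a\in O$ and $c\in C$. By quantifier elimination, two finite tuples from $O$ with the same quantifier-free type in $\mathfrak U$ are conjugate over $C$, and so have the same type over $C$ in $\mathfrak U^*$. In particular, pairs of incomparable points $x,y\in O\setminus P$ realise exactly two types over $C$: a type $p$ containing $P(x\meet y)$, and a type $q$ containing its negation.

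Choose $g\in O\cap P$, and points $a_i\notin P$, for $i\in\mathbb Z$, in distinct open cones of $\mathfrak U$ above $g$. Choose $b\in\mathfrak U\setminus P$, incomparable with $a_0$, such that $g<a_0\meet b\notin P$. By the previous paragraph, $(a_i)_{i\in\mathbb Z}$ is indiscernible over $C$, and $(a_i)_{i\ne0}$ is indiscernible over $Cb$. Moreover $(a_i,b)$ realises $p$ if $i\ne0$, and $q$ if $i=0$. So every weak semi-equation in $p$ belongs to $q$. Taking instead $g\notin P$ and $a_0\meet b\in P$ gives the converse. Therefore $P(x\meet y)$ is not a Boolean combination of weak semi-equations.
\end{proof}

We conclude by showing that it matters for the linear orders to be definable outright, and not just up to a common reversal.

\begin{eg}\label{eg:eq}
Let $(Q,<_1,<_2)$ be the Fra\"iss\'e limit of finite sets with two linear orders. By uniqueness of the limit, some permutation $\tau$ of $Q$ reverses both orders. Equip $N=Q\times\{+,-\}$ with the involution $\iota$ which changes the sign, the equivalence relation $E$ of having the same sign, and two relations $\lhd_1,\lhd_2$ which hold only between points of the same sign, namely
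\[
(a,+)\lhd_i(b,+)\iff a<_ib\iff(b,-)\lhd_i(a,-)
\]
The map $(a,\pm)\mapsto(\tau a,\mp)$ is an automorphism of $N$. Up to composing with it, every isomorphism between finite substructures preserves signs, so it comes from a partial automorphism of $Q$ and extends to $N$. Hence the theory $T$ of $N$ eliminates quantifiers. Any two instances of an atomic formula are disjoint or comparable, so $T$ is $(2,1)$-semi-equational.

The orbits of $\iota$ form a sort of $T\eq$, which we identify with $Q$. A binary relation on this sort which is definable without parameters is invariant under $\operatorname{Aut}(Q)$ and $\tau$. It is therefore a union of some of three definable sets: the diagonal, the set $A$ of pairs of distinct points on which $<_1$ and $<_2$ agree, and the set $D$ of those on which they disagree.

Choose pairs $(a_i,b_i)\in D$, for $i<\omega$, such that for $i<j$ both $a_i$ and $b_i$ precede $a_j$ and $b_j$ in both orders. Then $(a_i,b_j)\in A$ whenever $i\ne j$, so a semi-equation which includes $A$ must include $D$. Reversing $<_2$ in this configuration gives the converse. Thus $A$ is not a Boolean combination of semi-equations, and $T\eq$ is not semi-equational.
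\end{eg}

\end{document}
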